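\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\Cox{\hfill \Box}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Refinements of stochastic domination: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broman, H\"aggstr\"om and Steif compared four properties of a measure on
$\{0,1\}^S$: uniform upwards extractability, uniform insertion tolerance,
rigidity, and domination of a nontrivial product measure. We give a short,
self-contained proof of their main theorem. It passes through the one
implication that they left open, namely that uniform insertion tolerance
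implies rigidity. The four properties therefore form a chain, and three
elementary translation invariant examples show that each step is strict.
\end{abstract}

\section{Introduction}

In \cite{BHS}, Broman, H\"aggstr\"om and Steif studied when stochastic
domination of a product measure survives the addition of independent noise,
building on the notion of movability from \cite{BS}. Their main theorem
relates this question to insertion tolerance and extractability. The purpose
of this note is to prove that theorem more simply, and in a stronger form.

Let $S$ be a nonempty countable set, and let $\pi_p$ be the product measure
on $\{0,1\}^S$ with density $p$. Thus $\pi_0$ and $\pi_1$ are the point
masses at the two constant configurations. Configurations are ordered
coordinatewise. For probability measures, $\mu_1\preceq\mu_2$ denotes
stochastic domination. By Strassen's theorem \cite[p.~72]{IPS}, it holds
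exactly when there is a coupling of $X_1\sim\mu_1$ and $X_2\sim\mu_2$ with
$X_1\preceq X_2$ a.s.

Given $\epsilon\in(0,1)$, take independent $X\sim\mu$, $W\sim\pi_\epsilon$
and $Z\sim\pi_{1-\epsilon}$. The {\bf sprinkled} measure
$\mu^{(+,\epsilon)}$ is the law of $\max(X,W)$, and the {\bf thinned} measure
$\mu^{(-,\epsilon)}$ is the law of $\min(X,Z)$. Sprinkling preserves
$\preceq$, since the same $W$ can be used on both sides of a coupling.
Finally, put
\[
p_{\max,\mu}=\sup\{p\in[0,1]:\pi_p\preceq\mu\}.
\]

\begin{definition}
A probability measure $\mu$ on $\{0,1\}^S$ is
\begin{itemize}
\item {\bf uniformly upwards extractable} if $\mu=\nu^{(+,\epsilon)}$ for
some probability measure $\nu$ and some $\epsilon\in(0,1)$;
\item {\bf $\delta$-insertion tolerant} if $X\sim\mu$ satisfies
$\P(X(s)=1\mid X(S\setminus s))\geq\delta$ a.s.\ for all $s\in S$, and
{\bf uniformly insertion tolerant} if this holds for some $\delta\in(0,1)$;
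\item {\bf rigid} if there is no $\epsilon\in(0,1)$ with
$\pi_{p_{\max,\mu}}\preceq\mu^{(-,\epsilon)}$.
\end{itemize}
\end{definition}

We can now state the main result.

\begin{theorem}\label{thm:main}
For a probability measure $\mu$ on $\{0,1\}^S$, the statements
\begin{description}
\item{\rm (I)} $\mu$ is uniformly upwards extractable,
\item{\rm (II)} $\mu$ is uniformly insertion tolerant,
\item{\rm (III)} $\mu$ is rigid,
\item{\rm (IV)} $\pi_p\preceq\mu$ for some $p>0$,
\end{description}
are related by
\[
{\rm (I)}\ \Rightarrow\ {\rm (II)}\ \Rightarrow\ {\rm (III)}\ \Rightarrow\
{\rm (IV)}.
\]
For $S=\Z$, each of the three converses fails for some translation invariant
$\mu$.
\end{theorem}

This contains \cite[Theorem 1.5]{BHS}, which asserts that
(I) $\Rightarrow$ (II) $\Rightarrow$ (IV) and
(I) $\Rightarrow$ (III) $\Rightarrow$ (IV), and that the four converses, as
well as (III) $\Rightarrow$ (II), have translation invariant counterexamples
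on $\Z$. The implication (II) $\Rightarrow$ (III) is left open in \cite{BHS},
where it is obtained for translation invariant downwards FKG measures on
$\Z^d$ using a criterion of Liggett and Steif \cite{LigS}. We are not aware
of an earlier proof of it in general, or of a second proof of
\cite[Theorem 1.5]{BHS}.

Most of the work in \cite{BHS} goes into two counterexamples. One is based on
a parity example of Hajek and Berger \cite{HB}, and needs an estimate of how
noise evens out parity. The other needs three claims about a sequence of
block measures and a comparison lemma for conditioned binomial laws. Both are
then made translation invariant by interlacing blocks of all lengths along
arithmetic progressions, and are verified again through spatial averages.
Here we choose one block length at random, so that the examples are
translation invariant from the start, and we fill the blocks differently. The
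first example then comes down to counting at most three $0$'s, and the second
to noting that a conditional probability is at most $\frac23$.

Several ideas are borrowed. From \cite{BHS} we take the use of long, randomly
shifted, independent blocks, and of blocks that are identically $1$ except
with probability of order $2^{-k}$. Deducing rigidity from an inequality such
as (\ref{eq:key}) below is also their idea \cite[Lemma 6.2]{BHS}. They prove
such an inequality under (I) and ask whether (II) suffices. The computation
in our proof of it is related to their Lemma 5.1, which concerns the
all-zero event. Conditioning a configuration on its thinning appears, for
monotone measures, in \cite[Section 3]{BS}.

Sections \ref{sec:basic}--\ref{sec:rigid} contain the three examples and the
new implication, and Section \ref{sec:main} collects them.

\section{A basic example}\label{sec:basic}

We start with a two-block factor that satisfies (III) but not (II).

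\begin{example}\label{ex:block}
{\rm
Let $Y\sim\pi_{1/2}$ on $\Z$, and let $\mu$ be the law of
\[
X(i)=\max(Y(i),Y(i+1)),\qquad i\in\Z.
\]
The event $X(-1)=X(1)=0$ has positive probability and forces $X(0)=0$. So
$\mu$ is not uniformly insertion tolerant.

Since $Y\preceq X$, we have $p_{\max,\mu}\geq\frac12$. To prove rigidity it
is therefore enough to show that $\pi_{1/2}\not\preceq\mu^{(-,\epsilon)}$ for
every $\epsilon\in(0,1)$. The $\mu^{(-,\epsilon)}$-probability of seeing only
$0$'s in $\{1,\ldots,n\}$ is
\[
\E\,\epsilon^{X(1)+\cdots+X(n)}\ \geq\ \E\,\epsilon^{2(Y(1)+\cdots+Y(n+1))}
\ =\ \Bigl(\frac{1+\epsilon^2}{2}\Bigr)^{n+1}.
\]
For large $n$ this exceeds $2^{-n}$, the $\pi_{1/2}$-probability of the same
decreasing event.
} $\Cox$
\end{example}

The other two examples are built on the following {\bf random partition} of
$\Z$. Choose $K\geq1$ with $\P(K=k)=\frac1{k(k+1)}$, and then choose $T$
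uniformly from $\{0,\ldots,K-1\}$. The {\bf blocks} are the intervals
\[
T+jK+\{1,\ldots,K\},\qquad j\in\Z.
\]
The law of this partition is translation invariant. Hence so is the law of
any configuration obtained by filling the blocks in an i.i.d.\ way, according
to a rule that depends only on $K$.

\section{Insertion tolerance without extractability}\label{sec:extract}

In this section we separate (II) from (I). The idea is that sprinkling
erases a bounded number of $0$'s with probability bounded away from zero, no
matter how many places they could have occupied.

\begin{theorem}\label{thm:extract}
Some translation invariant measure on $\{0,1\}^{\Z}$ is $\frac12$-insertion
tolerant without being uniformly upwards extractable.
\end{theorem}

\noindent
{\bf Proof.}
Given the random partition, fill each block independently with a uniform
choice among the $K+1$ configurations having at most one $0$. Call the
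resulting law $\mu$. Given the partition and the values at all other sites, a
site takes the value $1$ with probability $1$ or $\frac12$. So $\mu$ is
$\frac12$-insertion tolerant.

Suppose that $X=\max(X',W)$ has law $\mu$, where $W\sim\pi_\epsilon$ is
independent of $X'$ and $\epsilon\in(0,1)$. Fix $k\geq1$ and let
$F=\{1,\ldots,2k\}$. Let $A$ be the event that the $0$'s of $X$ have
asymptotic density $\frac1{k+1}$ in the positive integers. By the strong law
of large numbers, the density of $0$'s in our construction is a.s.\
$\frac1{K+1}$. Thus $\P(A)>0$, and the law of $X$ given $A$ is the law of the
construction given $K=k$. When $K=k$, the interval $F$ meets at most three
blocks and contains at least one. Hence
\begin{equation}\label{eq:three}
\P(X\mbox{ has at most three $0$'s in }F\mid A)=1,\qquad
\P(X(F)\equiv1\mid A)\leq\frac1{k+1}.
\end{equation}

The event $A$ is determined by $X(\Z\setminus F)$. So, given $A$, the noise
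$W(F)$ still has law $\pi_\epsilon$ and is still independent of $X'$. As
$W(F)\equiv0$ has positive probability, the first part of (\ref{eq:three})
shows that $X'$ also has at most three $0$'s in $F$, a.s.\ on $A$. The noise
covers all of these with conditional probability at least $\epsilon^3$. The
second part of (\ref{eq:three}) now gives $\epsilon^3\leq\frac1{k+1}$, which
is false for large $k$.
$\Cox$

\medskip\noindent
The parity example in \cite{BHS} is also deletion tolerant. Ours is not, but
that property plays no part in the main theorem.

\section{Rigidity}\label{sec:rigid}

We next place rigidity relative to (II) and (IV). The first result says that,
under insertion tolerance, a little sprinkling cannot make up for thinning.

\begin{theorem}\label{thm:tolerant}
If $\mu$ is $\delta$-insertion tolerant, where $\delta\in(0,1)$, then
\begin{equation}\label{eq:key}
\bigl(\mu^{(-,\epsilon)}\bigr)^{(+,\epsilon\delta)}\preceq\mu
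\qquad\mbox{for all }\epsilon\in(0,1),
\end{equation}
and $\mu$ is rigid.
\end{theorem}

\begin{theorem}\label{thm:nonrigid}
Some translation invariant measure $\mu$ on $\{0,1\}^{\Z}$ satisfies
$p_{\max,\mu}=\frac12$ and $\pi_{1/2}\preceq\mu^{(-,1/3)}$. In particular, it
has property {\rm (IV)} but not {\rm (III)}.
\end{theorem}

Both proofs use the standard site-by-site coupling (compare \cite{LSS}),
which we prove in the form needed.

\begin{lemma}\label{lem:coupling}
Let $X$ and $Y$ be random elements of $\{0,1\}^S$ such that
\[
\P(X(s)=1\mid Y,\,X(S\setminus s))\geq\gamma\quad\mbox{a.s., for all }s\in S.
\]
Then the pair $(X,Y)$ can be coupled with $W\sim\pi_\gamma$ so that $W$ is
independent of $Y$ and $W\preceq X$.
\end{lemma}

\noindent
{\bf Proof.}
List $S$ as $s_1,s_2,\ldots$. By averaging the hypothesis, we may choose
versions of
\[
q_n=\P(X(s_n)=1\mid Y,\,X(s_1),\ldots,X(s_{n-1}))
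\]
that are everywhere at least $\gamma$. Sample $Y$ and, independently of it,
i.i.d.\ uniform variables $U_n$ on $[0,1]$. Setting
$X(s_n)={\bf 1}\{U_n\leq q_n\}$ recursively produces the correct law for
$(X,Y)$. Take $W(s_n)={\bf 1}\{U_n\leq\gamma\}$.
$\Cox$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:tolerant}.}
Let $X\sim\mu$ and $Z\sim\pi_{1-\epsilon}$ be independent, and put
$Y=\min(X,Z)$. We show that $X$ remains insertion tolerant after $Y$ is
revealed. Fix $s$, and let ${\cal G}$ be generated by $X(S\setminus s)$ and
$Z(S\setminus s)$. On $\{Y(s)=1\}$ we have $X(s)=1$, while on $\{Y(s)=0\}$,
\[
\P(X(s)=1\mid{\cal G},Y(s))
=\frac{\P(X(s)=1,\,Z(s)=0\mid{\cal G})}{\P(Y(s)=0\mid{\cal G})}
\geq\epsilon\,\P(X(s)=1\mid{\cal G})\geq\epsilon\delta.
\]
Since ${\cal G}$ and $Y(s)$ together determine $Y$ and $X(S\setminus s)$,
Lemma \ref{lem:coupling} applies with $\gamma=\epsilon\delta$. It gives
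$W\sim\pi_{\epsilon\delta}$, independent of $Y$, with $\max(Y,W)\preceq X$.
This is (\ref{eq:key}).

Now let $p=p_{\max,\mu}$ and suppose that $\pi_p\preceq\mu^{(-,\epsilon)}$
for some $\epsilon\in(0,1)$. Looking at one site gives $p\leq1-\epsilon<1$.
Sprinkling both sides and applying (\ref{eq:key}) gives
$\pi_{p+(1-p)\epsilon\delta}\preceq\mu$, contrary to the definition of $p$.
$\Cox$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:nonrigid}.}
Given the random partition, with $K=k$, make each block identically $0$ with
probability $a=2^{-k-1}$ and identically $1$ otherwise, independently for
different blocks. Call the resulting law $\mu$.

On one block, thinning with $\epsilon=\frac13$ produces the law
$a\pi_0+(1-a)\pi_{2/3}$. On the same block we can write
\[
\pi_{1/2}=a\pi_0+(1-a)\rho,
\]
where the probability measure $\rho$ gives equal mass to all nonzero
configurations and half that mass to the zero configuration. Under $\rho$,
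the conditional probability of a $1$ at a site, given the other sites, is
$\frac12$ or $\frac23$. Lemma \ref{lem:coupling}, with $Y$ constant and with
$0$ and $1$ interchanged, gives $\rho\preceq\pi_{2/3}$. Hence
$\pi_{1/2}\preceq a\pi_0+(1-a)\pi_{2/3}$ on each block. Coupling the blocks
independently and then averaging over the partition, we obtain
\[
\pi_{1/2}\preceq\mu^{(-,1/3)}\preceq\mu.
\]

Conversely, suppose that $\pi_p\preceq\mu$. The interval $\{1,\ldots,k\}$ is
a block with probability $\frac1{k^2(k+1)}$, so
\[
(1-p)^k\ \geq\ \mu(\mbox{only $0$'s in }\{1,\ldots,k\})\ \geq\
\frac{2^{-k-1}}{k^2(k+1)}.
\]
Taking $k$th roots and letting $k\to\infty$ gives $p\leq\frac12$. Thus
$p_{\max,\mu}=\frac12$.
$\Cox$

\section{Proof of the main result}\label{sec:main}

{\bf Proof of Theorem \ref{thm:main}.}
If $X=\max(X',W)$ with $W\sim\pi_\epsilon$ independent of $X'$, then
$X(s)\geq W(s)$ and $W(s)$ is independent of $X(S\setminus s)$. So the law of
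$X$ is $\epsilon$-insertion tolerant, and (I) implies (II). By Theorem
\ref{thm:tolerant}, (II) implies (III). If (IV) fails, then
$\pi_{p_{\max,\mu}}=\pi_0$ is dominated by every measure, so (III) fails.

Translation invariant counterexamples to (II) $\Rightarrow$ (I),
(III) $\Rightarrow$ (II) and (IV) $\Rightarrow$ (III) are given by Theorem
\ref{thm:extract}, Example \ref{ex:block} and Theorem \ref{thm:nonrigid},
respectively.
$\Cox$

\medskip\noindent
Example \ref{ex:block} satisfies (III) and hence (IV), while it fails (II)
and hence (I). It therefore also refutes (III) $\Rightarrow$ (I) and
(IV) $\Rightarrow$ (II), the two remaining converses in
\cite[Theorem 1.5]{BHS}.

We close with a consequence for movability. Sprinkling both sides of the
hypothesis below and using (\ref{eq:key}) extends \cite[Corollary 6.4]{BHS}
from extractable to insertion tolerant measures.

\begin{corollary}
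Let $\epsilon,\delta\in(0,1)$. If $\mu_2$ is $\delta$-insertion tolerant and
$\mu_1\preceq\mu_2^{(-,\epsilon)}$, then
$\mu_1^{(+,\epsilon\delta)}\preceq\mu_2$.
\end{corollary}

\end{document}
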